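\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,bm,mathrsfs,enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\cg}{\check{\mathfrak g}}
\newcommand{\cn}{\check{\mathfrak n}}
\newcommand{\s}{\mathsf s}
\newcommand{\ii}{\mathrm i}
\newcommand{\vt}{\vartheta}
\newcommand{\Pop}{\mathscr P}
\newcommand{\R}{\mathcal R}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}

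\title{Cyclotomic Populations and Twisted Springer Fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{82B23; 17B67; 14M15; 81R12}

\begin{document}

\begin{abstract}
Varchenko and Young showed that in type A, for certain half-integral weights at the origin, a population of solutions to the cyclotomic Bethe equations is a variety of isotropic flags. Lacroix and Vicedo obtained an analogue for semisimple Lie algebras and rational dominant weights. We describe cyclotomic populations for every symmetrizable Kac--Moody algebra, every diagram automorphism and every invariant complex weight at the origin. They are parameterized by the fixed points of a twisted monodromy operator on the Langlands dual flag variety, unless a certain discrete group is non-trivial, in which case one has to pass to a quotient. We determine exactly the weights for which this group is always trivial. For dominant weights the fixed points form a disjoint union of flag varieties of an explicit Kac--Moody algebra. In finite type the parameterization is an isomorphism, and the varieties that occur are precisely the twisted Springer fibres.
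\end{abstract}

\maketitle

\section{Introduction}

Fix a symmetrizable Kac--Moody algebra $\g$, with simple roots $\alpha_i$ and coroots $\alpha_i^\vee$, $i\in I$. Fix also an automorphism $\sigma$ of its Dynkin diagram, a positive multiple $M$ of the order of $\sigma$, and a primitive $M$th root of unity $\omega$. The \emph{cyclotomic Bethe equations}, for unknowns $t_1,\dots,t_m\in\C^\times$ of colours $\mathsf c(1),\dots,\mathsf c(m)\in I$, are
\begin{equation}\label{cbe}
\frac{\langle\Lambda_0,\alpha^\vee_{\mathsf c(j)}\rangle}{t_j}
+\sum_{k=0}^{M-1}\sum_{r=1}^N\frac{\langle\sigma^k\Lambda_r,\alpha^\vee_{\mathsf c(j)}\rangle}{t_j-\omega^kz_r}
=\sum_{\substack{0\le k<M,\ 1\le l\le m\\ (k,l)\neq(0,j)}}\frac{\langle\sigma^k\alpha_{\mathsf c(l)},\alpha^\vee_{\mathsf c(j)}\rangle}{t_j-\omega^kt_l},
\qquad j=1,\dots,m.
\end{equation}
Here $z_1,\dots,z_N\in\C^\times$ have distinct $M$th powers, $\Lambda_1,\dots,\Lambda_N$ are dominant integral weights, and the \emph{weight at the origin} $\Lambda_0$ is $\sigma$-invariant. These equations arise in the diagonalization of the cyclotomic Gaudin model \cite{ViY}.

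Their solutions need not be isolated. For $M=1$ and dominant integral $\Lambda_0$, the generation procedure of \cite{MV1,ScV} organizes them into \emph{populations}, which are described by the flag variety $X$ of the Langlands dual of $\g$. See \cite{F,MV1,MVop} for finite types and \cite[Section 5]{F} for Kac--Moody algebras. At the other extreme, for $M=1$, simple $\g$ and sufficiently non-integral $\Lambda_0$, populations are finite sets labelled by the Weyl group $W$ \cite{MV2}.

Cyclotomic populations were introduced by Varchenko and Young \cite{VY}. They defined a generation procedure for Kac--Moody algebras, subject to the linking condition on $\sigma$ and to positivity and congruence conditions on $\Lambda_0$. Their main theorem identifies the populations in type A, for $M=2$ and a class of half-integral weights $\Lambda_0$, with products of a symplectic and an orthogonal flag variety. The most general later result known to us is due to Lacroix and Vicedo \cite{LV}. They take $\g$ semisimple, $\Lambda_0$ rational and dominant, and a cyclotomic Miura oper which is monodromy-free on a cover of $\PP^1$. They identify the cyclotomic Miura opers having the same underlying oper with the fixed points $X^\vt$ of the automorphism $\vt=\omega^{\Lambda_0+\rho}\sigma$ (in our conventions).

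In this paper we make no assumption on the type of $\g$, on $\sigma$, or on the invariant weight $\Lambda_0$. Let us outline the results.

A solution of \eqref{cbe} is represented by a tuple of polynomials $\bm y$. We apply the generation procedure to $\bm y$ in all possible ways, allowing complex powers of $x$ and logarithms to appear, and call the resulting set of tuples $\Pop$. The tuples in $\Pop$ with cyclotomic symmetry form the \emph{full cyclotomic population} $\Pop^\sigma$. In Section \ref{gensec} we construct a surjection $\beta\colon X\to\Pop$ and an automorphism $\gamma$ of $X$, the \emph{twisted monodromy}, which lifts the rotation $x\mapsto\omega x$. The semisimple part of $\gamma$ is $\vt$. Its unipotent part depends on the solution.

The main difficulty is that outside finite type $\beta$ need not be injective. We show that its fibres are the orbits of a group $Z$ acting freely on $X$, and that $Z$ embeds in the quotient of the stabilizer of $\Lambda_0+\rho$ in $W$ by the subgroup generated by its reflections. This bound is attained for every $\Lambda_0$. See Theorem \ref{Zthm}. Our main result, Theorem \ref{mainthm}, is then a bijection
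\[
Z\Big\backslash\bigsqcup_{\zeta\in Z}X^{\zeta\gamma}\ \longrightarrow\ \Pop^\sigma .
\]
The group $Z$ is trivial in finite type; in affine type, except possibly when $\Lambda_0$ has critical level and all the other weights have level zero; and in every type if $\re\langle\Lambda_0+\rho,\alpha_i^\vee\rangle>0$ for all $i$. In these cases $\Pop^\sigma$ is parameterized by the \emph{twisted Springer fibre} $X^\gamma$.

Under a weak dominance condition on $\Lambda_0$ one has $\gamma=\vt$. In Section \ref{domsec} we show that $X^\vt$ is a disjoint union of copies of the flag variety of an explicit Kac--Moody algebra. This extends the theorems of \cite{LV,VY} to all types. It also identifies the populations given by cyclotomic generation, and the linking condition turns out to be unnecessary. See Corollary \ref{domcor} and Theorem \ref{foldthm}.

In finite type $\beta$ is a closed embedding. We prove in Section \ref{finsec} that every twisted Springer fibre is then a full cyclotomic population, that our dominance condition cannot be weakened, and that the solutions of \eqref{cbe} lie in finitely many populations.

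Two natural strengthenings are false. Outside finite type the bijective morphism $\beta$ need not be an immersion (Remark \ref{sharprem}). And the tuples that represent solutions of \eqref{cbe} need not be dense in $\Pop^\sigma$, even in type $A_2$ (Remark \ref{denserem}). We prove density only under the hypotheses of Theorem \ref{foldthm}.

The construction of $\beta$ adapts the method of Miura opers \cite{F,LV,MVop}. Ordinary Springer fibres have appeared before as spaces of Miura structures on a given oper, in finite type; see \cite{BSZ,FG}.

\section{Critical points and flag varieties}

\subsection{Kac--Moody algebras and diagram automorphisms}\label{kmsec}
Let $A=(a_{i,j})_{i,j\in I}$ be the generalized Cartan matrix of $\g$ and $\h$ the Cartan subalgebra, with $\langle\alpha_j,\alpha_i^\vee\rangle=a_{i,j}$. We write $(\cdot,\cdot)$ for a standard invariant form on $\h$ and $\h^*$, and $\s_i\in W$ for the simple reflections. The form can be chosen so that $\sigma$ acts on $\h$ and $\h^*$ by mutually dual isometries with $\sigma^M=1$ \cite{FSS}. Choose a $\sigma$-invariant $\rho\in\h^*$ with $\langle\rho,\alpha_i^\vee\rangle=1$ for all $i$, and put
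\[
\mu:=\Lambda_0+\rho,\qquad \mu_i:=\langle\mu,\alpha_i^\vee\rangle\in\C .
\]
For a node $i$ with $\sigma$-orbit $O$, let $M_i:=|O|$ and $L_i:=3-\sum_{j\in O}a_{j,i}$. The linking condition, which we do not assume, says that $L_i\le 2$ for all $i$.

Replacing $(\sigma,\omega)$ by $(\sigma^k,\omega^k)$, with $k$ prime to $M$, does not change \eqref{cbe}. So we take $\omega=e^\tau$ with $\tau:=2\pi\ii/M$, and write $\omega^a:=e^{a\tau}$ for $a\in\C$.

We need the following theorem on reflection subgroups.

\begin{thm}[\cite{Deo,Dy}]\label{dyer}
Let $\Phi$ be a set of roots of a Coxeter group, stable under the group $W'$ generated by the reflections $\s_a$, $a\in\Phi$. Let $\Pi$ be the set of those $a\in\Phi^+$ for which $\s_a$ permutes $\Phi^+\setminus\{a\}$. Then the $\s_a$, $a\in\Pi$, generate $W'$, and $\Phi=W'\Pi$. The only element of $W'$ that preserves $\Phi^+$ is the identity.
\end{thm}

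\subsection{Tuples representing critical points}
Put $s:=\log x$. Throughout, a prime denotes $d/ds=x\,d/dx$, $\Wr(f,g):=fg'-f'g$, and $\simeq$ denotes proportionality with a non-zero constant factor. Let
\begin{equation}\label{Tdef}
T_i:=\prod_{r=1}^N\prod_{k=0}^{M-1}\Big(1-\frac{x}{\omega^kz_r}\Big)^{\langle\sigma^k\Lambda_r,\alpha_i^\vee\rangle},\qquad S_i:=x^{\mu_i}T_i .
\end{equation}
Then $T_i(0)=1$ and $T_{\sigma i}(\omega x)=T_i(x)$. Conversely, every tuple of polynomials with these two properties has the form \eqref{Tdef}: choose one point $z_r$ in each $\omega^\Z$-orbit of zeros, and read off $\Lambda_r$ from the multiplicities at $z_r$.

To a tuple of non-zero functions $\bm y=(y_i)_{i\in I}$ we attach
\[
q_i:=S_i\prod_{j\in I}y_j^{-a_{i,j}},\qquad i\in I.
\]
A tuple of polynomials is \emph{generic} if the roots of each $y_i$ are simple, non-zero, and different from the roots of $T_i$ and of those $y_j$ with $a_{i,j}<0$. It \emph{represents a critical point} if it is generic and, for every $i$, the form $q_i\,ds$ has zero residue at each root of $y_i$. It is \emph{cyclotomic} if
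\begin{equation}\label{cyc}
y_{\sigma i}(\omega x)\simeq y_i(x),\qquad i\in I.
\end{equation}
Given a solution of \eqref{cbe}, in which terms with zero numerator are omitted, let $y_i$ have as its roots the points $\omega^kt_l$ with $\sigma^k\mathsf c(l)=i$. In this way solutions, up to permutations and the substitutions $(t_l,\mathsf c(l))\mapsto(\omega t_l,\sigma\mathsf c(l))$, correspond to cyclotomic tuples representing critical points \cite[Section 2.5 and Lemma 4.5]{VY}.

\subsection{Definition of the full cyclotomic population}
Let $\R$ be the ring spanned by the functions $x^as^k$, $a\in\C$, $k\in\Z_{\ge0}$. For $f\in\R$, $f(\omega x)$ means the result of the shift $s\mapsto s+\tau$. We regard tuples as points of $\PP(\R)^I$. A tuple $\tilde{\bm y}$ is a \emph{descendant} of $\bm y$ \emph{in direction $i$} if $\tilde y_j\simeq y_j$ for $j\neq i$ and
\begin{equation}\label{wr}
\Wr(y_i,\tilde y_i)\simeq S_i\prod_{j\neq i}y_j^{-a_{i,j}} .
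\end{equation}

\begin{defn}
Let $\bm y$ represent a cyclotomic critical point. Let $\Pop$ be the set of tuples reached from $\bm y$ by passing to a descendant finitely many times. The \emph{full cyclotomic population} of $\bm y$ is the subset $\Pop^\sigma\subset\Pop$ of tuples obeying \eqref{cyc}.
\end{defn}

In the setting of \cite[Section 5]{VY}, $\Pop^\sigma$ is the space of cyclotomic tuples of Theorem 5.30 there, and its polynomial members form the population of Section 5.10 there.

Call a tuple \emph{pure} if its entries have the form $x^{k_i}\bar y_i$, with $k_i\in\C$, $\bar y_i\in\C[x]$ and $\bar y_i(0)\neq0$. Equivalently, its entries are eigenfunctions of the shift $s\mapsto s+2\pi\ii$. By \eqref{cyc}, applied $M$ times, every member of $\Pop^\sigma$ is pure. We shall see that it has descendants in all directions, so that each of its functions $q_i\simeq(\tilde y_i/y_i)'$ is free of residues. Hence $(\bar y_i)$, if generic, represents a solution of \eqref{cbe} with weight $\Lambda_0-\sum k_i\alpha_i$ at the origin.

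\subsection{The dual flag variety}\label{flagsec}
For the facts recalled here see \cite{AB,Kac,Ku}. Let $\cg=\g(A^t)$. It has Cartan subalgebra $\h^*$, simple roots $\alpha_i^\vee$, and Chevalley generators $e_i,f_i$ with $[e_i,f_i]=\alpha_i$ and $[\alpha_j,e_i]=a_{i,j}e_i$. Let $\cn$ be the subalgebra generated by the $e_i$, graded by height.

Let $V_i$ be the integrable module of $[\cg,\cg]$ generated by a highest weight vector $v_i$ with $\alpha_jv_i=\delta_{ij}v_i$. It is graded by depth below $v_i$. Let $v_i^*$ be the functional which extracts the coefficient of $v_i$. Recall that integrable highest weight modules over the derived algebra of a symmetrizable Kac--Moody algebra are irreducible \cite[Sections 9.10 and 10.4]{Kac}.

Let $G$ be the minimal Kac--Moody group, generated by the subgroups $G_i=\langle\exp\C e_i,\exp\C f_i\rangle$. The flag variety $X=G/B$ is the orbit of $F_1:=(\C v_i)_{i\in I}$ in $\prod\PP(V_i)\subset\PP(\bigotimes V_i)$. It meets each finite-dimensional projective subspace in a closed subvariety. For $w\in W$, let $\dot w\in G$ be the Tits lift and $F_w:=\dot wF_1$. Write $\delta(gF_1,g'F_1)=w$ if $g^{-1}g'\in B\dot wB$.

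The sets $gG_iF_1\cong\PP^1$ are called \emph{$i$-lines}. A \emph{gallery of type} $(i_1,\dots,i_m)$ is a sequence $F^0,\dots,F^m$ in which $F^{k-1}$ and $F^k$ are distinct points of an $i_k$-line. It is \emph{reduced} if the word $\s_{i_1}\cdots\s_{i_m}$ is. For a given reduced word of $w$, a gallery of that type from $F$ to $F'$ exists if and only if $\delta(F,F')=w$, and it is then unique. On any $i$-line the function $\delta(F,\cdot)$ takes two values $w<w\s_i$. The smaller is taken at a single point, the \emph{projection} of $F$, which lies on a reduced gallery from $F$ to each point of the line.

Let $U$ be the pro-unipotent group of the completion of $\cn$. On each finite-dimensional subspace of $\bigoplus V_i$, an element of $U$ acts like some element of $B$. Let $H=(\C^\times)^I$ act by $he_ih^{-1}=h_ie_i$, $hf_ih^{-1}=h_i^{-1}f_i$ and $hv_i=v_i$. The group $\widehat G$ of operators on $\bigoplus V_i$ generated by $G$, $U$ and $H$ acts on $X$ and preserves $\delta$. Finally, $\sigma$ acts by permuting the $e_i$, $f_i$ and $v_i$. Define $\vt\in H\sigma$ by
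\begin{equation}\label{thetadef}
\vt e_i\vt^{-1}=\omega^{\mu_i}e_{\sigma i},\qquad \vt f_i\vt^{-1}=\omega^{-\mu_i}f_{\sigma i},\qquad \vt v_i=v_{\sigma i}.
\end{equation}
On $\cg$ it acts as $\exp(\tau\ad\mu)\,\sigma$. It acts semisimply on $\cg$ and on $\bigotimes V_i$, because $\vt^M\in H$.

\section{The generating map and its twisted monodromy}\label{gensec}

\subsection{A linear differential equation}
Let $D$ be a simply connected domain in the $s$-plane, and $\bm y$ any tuple of holomorphic functions without zeros in $D$. Consider the equation
\begin{equation}\label{ode}
n'=pn,\qquad p:=\sum_{i\in I}q_ie_i,\qquad n\colon D\to U.
\end{equation}
It is solved height by height by quadratures, and the solution is unique up to right multiplication by a constant. Given a solution, define functions on $D$ by
\[
\psi_i(v):=y_i\,v_i^*(nv),\quad v\in V_i,\qquad\qquad y_i^g:=\psi_i(gv_i),\quad g\in G.
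\]
Part (i) of the next lemma is a form of the identity for generalized minors in \cite[Theorem 1.17]{FZ}.

\begin{lem}\label{baselem}
Let $g\in G$.
\begin{enumerate}[\rm(i)]
\item We have $\Wr\big(y_i^g,\psi_i(gf_iv_i)\big)=S_i\prod_{j\neq i}(y_j^g)^{-a_{i,j}}$, and no $y_i^g$ vanishes identically.
\item Every non-empty open subset of $D$ contains a disc on which the $y^g_i$ have no zeros and $\psi_i(gv)=y_i^g\,v_i^*(\tilde nv)$ for all $i$ and $v\in V_i$, where $\tilde n$ solves \eqref{ode} for the tuple $\bm y^g$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Since $v_i^*(nv)'=q_i\,v_i^*(e_inv)$, the Wronskian is $y_i^2q_i$ times the coefficient of $v_i\wedge f_iv_i$ in $ng(v_i\wedge f_iv_i)$. The vectors $v_i\wedge f_iv_i$ and $\bigotimes_{j\neq i}v_j^{\otimes(-a_{i,j})}$ are highest weight vectors of the same weight, so they generate isomorphic modules. The coefficient is therefore $\prod_{j\ne i}v_j^*(ngv_j)^{-a_{i,j}}$, which gives the identity. If no $y_j^g$ is zero, the identity shows that $\psi_i$ is injective on the span of $gv_i$ and $gf_iv_i$. Then no $y_j^{gg'}$ is zero for $g'\in G_i$, and the last assertion follows by induction.

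(ii) It suffices to treat generators of $G$. For $g=\exp(ce_j)$ take $\tilde n=ng$. For $g=\exp(cf_j)$, write $n=n_0\exp(\phi e_j)$, with $n_0$ in the subgroup of $U$ belonging to the positive roots other than $\alpha_j^\vee$. This subgroup is normalized by $G_j$. Where $\kappa:=1+c\phi$ is non-zero, Gauss decomposition in $G_j$ gives
\[
ng=b\tilde n,\qquad b:=\exp(cf_j/\kappa)\,\kappa^{\alpha_j},\qquad \tilde n\in U.
\]
As $v_i^*\circ b=\kappa^{\delta_{ij}}v_i^*$, we get $y_i^g=\kappa^{\delta_{ij}}y_i$ and the formula for $\psi_i(gv)$. The element $\tilde n'\tilde n^{-1}=b^{-1}pb-b^{-1}b'$ has only components of positive height, by the left side, and of height at most one, by the right side. So it equals $\sum_iq_i\kappa^{-a_{i,j}}e_i$, as required.
\end{proof}

\subsection{The generating map}
From now on $\bm y$ represents a cyclotomic critical point, normalized by $y_i(0)=1$, and $D$ is a half-plane $\re s\ll0$.

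\begin{prop}\label{Rprop}
All the functions $\psi_i(v)$ belong to $\R$. For each $s_0\in\C$ there is a $g\in G$ such that no $y_i^g$ vanishes at $s_0$.
\end{prop}

\begin{proof}
The solution $n$ continues along every path avoiding the zeros of the $y_j$. Consider any branch near a point $s_0$, and let $J=\{j: y_j(s_0)=0\}$. No two nodes of $J$ are adjacent. For $j\in J$ the function $q_j$ has a double pole without residue at $s_0$, so $\psi_j(f_jv_j)=y_j\int q_j\,ds$ is holomorphic and non-zero there. Hence, for $g=\prod_{j\in J}\exp f_j$, all the $y_i^g$ are holomorphic and non-zero at $s_0$. The equation for $\tilde n$ in Lemma \ref{baselem}(ii) is then regular at $s_0$, so all the $\psi_i(gv)$ are holomorphic there. Thus every $f=\psi_i(v)$ is an entire function of $s$.

Now $f/y_i$ is a linear combination of iterated integrals of the $q_j$. So for $\re s\ll0$ we have a finite sum $f=\sum x^as^kh_{a,k}(x)$, with the $a$ distinct modulo $\Z$ and the $h_{a,k}$ meromorphic at $x=0$. There is a similar expansion at $x=\infty$. Each $h_{a,k}$ is an $\R$-linear combination of translates $f(s+2\pi\ii l)$, $l\in\Z$. Hence it is holomorphic on $\C^\times$ and of polynomial growth at $0$ and $\infty$, so it is a Laurent polynomial.
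\end{proof}

We obtain a morphism
\[
\beta\colon X\to\PP(\R)^I,\qquad \beta(gF_1):=\bm y^g,
\]
and write $\beta(F)=(y_i^F)_{i\in I}$. Lemma \ref{baselem}(i) has the following consequence.

\begin{cor}\label{linecor}
The map $\beta$ sends the $i$-line through $F$ bijectively onto the set consisting of $\beta(F)$ and its descendants in direction $i$. In particular $\beta(X)=\Pop$.
\end{cor}

\subsection{Twisted monodromy}
Since $\vt^M=\exp(2\pi\ii\ad\mu)$ on $\cg$, the eigenvalues of $\ad\mu$ on the fixed subalgebra $\cn^\vt$ are integers. We call $\Lambda_0$ \emph{$\vt$-dominant} if they are all positive. This is so, for example, if $\re\mu_i>0$ for all $i$.

\begin{prop}\label{monprop}
The solution $n$ can be chosen so that
\begin{equation}\label{mon}
n(s+\tau)\,\gamma=\vt\,n(s),\qquad \gamma=u\vt,
\end{equation}
with a constant $u\in U$ commuting with $\vt$. If $\Lambda_0$ is $\vt$-dominant, one can arrange that $u=1$. For all $F\in X$,
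\begin{equation}\label{equiv}
y^{\gamma F}_{\sigma i}(\omega x)\simeq y_i^F(x),\qquad i\in I.
\end{equation}
\end{prop}

\begin{proof}
We have $q_{\sigma i}(s+\tau)=\omega^{\mu_i}q_i(s)$, that is, $p(s+\tau)=\vt p(s)\vt^{-1}$. So $n(s+\tau)$ and $\vt n(s)\vt^{-1}$ solve the same equation, and \eqref{mon} holds for some $u\in U$. It follows that $\psi_{\sigma i}(\gamma v)(s+\tau)=\psi_i(v)(s)$, whence \eqref{equiv}.

Replacing $n$ by $n\exp\xi$, with $\xi\in\cn$ of height $k$, conjugates $\gamma$. It adds $(\vt-1)\xi$ to the height $k$ component of $\log u$ and leaves the lower ones unchanged. As $\vt$ is semisimple, we can make all the components $\vt$-invariant, one after another.

Now let $\Lambda_0$ be $\vt$-dominant. Let $\cn_{k,c}$ be the subspace of height $k$ on which $\ad\mu=c$. Let $\mathcal E_{k,c}$ be the space of functions $\xi\colon D\to\cn_{k,c}$ such that $\xi(s+\tau)=\vt\xi(s)\vt^{-1}$ and $x^{-c}\xi$ is a holomorphic function of $x$ at $0$. The sum of these spaces is a graded Lie algebra containing $p$. The coefficient of $x^0$ in an element of $\mathcal E_{k,c}$ lies in $\cn_{k,c}^\vt$ and can occur only if $c\in\Z_{\le0}$, so it vanishes. Hence $d/ds$ is bijective on $\mathcal E_{k,c}$. For $n=\exp\xi$, equation \eqref{ode} reads $\xi'+\frac12[\xi,\xi']+\dots=p$. It can therefore be solved, height by height, with $\xi\in\prod\mathcal E_{k,c}$. This solution has $u=1$.
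\end{proof}

We call $\gamma$ the \emph{twisted monodromy} of $\bm y$. When $\Lambda_0$ is $\vt$-dominant we always use the solution $n$ just constructed. Since $\gamma=u\vt$ is a Jordan decomposition on $\bigotimes V_i$, the fixed points satisfy
\begin{equation}\label{jordan}
X^\gamma=(X^\vt)^u .
\end{equation}

\section{Populations for arbitrary $\Lambda_0$}\label{mainsec}

\subsection{The weights at the origin and at infinity}
Order the additive group $\C$ lexicographically, by real part and then imaginary part. For non-zero $f=\sum_ax^aP_a(s)\in\R$, let $\deg f$ and $\ord f$ be the largest and the smallest $a$ with $P_a\ne0$. Let $m(f)$ be the degree of the polynomial $P_{\deg f}$. All three quantities are additive under products.

On a two-dimensional subspace of $\R$ the pair $(\deg f,m(f))$ takes exactly two values. The lexicographically smaller one is taken by a single member $f^*$, up to scale, which we call \emph{$\infty$-special}. For any other member $f$, inspection of leading terms gives
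\begin{equation}\label{lead}
\deg\Wr(f,f^*)=\deg f+\deg f^*,\qquad m(\Wr(f,f^*))=m(f)+m(f^*)-\epsilon,
\end{equation}
where $\epsilon=1$ if $\deg f=\deg f^*$ and $\epsilon=0$ otherwise. The substitution $s\mapsto-s$ defines in the same way a \emph{$0$-special} member, which has the largest order. By Corollary \ref{linecor}, each line in $X$ thus has an $\infty$-special point and a $0$-special point. They may coincide.

Put $\Lambda:=\sum_{r,k}\sigma^k\Lambda_r$, so that $\deg T_i=\langle\Lambda,\alpha_i^\vee\rangle$. For $F\in X$ define
\begin{gather*}
\lambda_\infty(F):=\mu+\Lambda-\sum_j(\deg y_j^F)\,\alpha_j,\qquad
\lambda_0(F):=\mu-\sum_j(\ord y_j^F)\,\alpha_j,\\
\eta(F):=\lambda_\infty(F)-\lambda_0(F),\qquad \nu(F):=\sum_jm(y_j^F)\,\alpha_j .
\end{gather*}

\begin{lem}\label{steplem}
Let $F\neq F'$ lie on an $i$-line. Put $a=\langle\lambda_\infty(F),\alpha_i^\vee\rangle$ and $b=\langle\lambda_0(F),\alpha_i^\vee\rangle$.
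\begin{enumerate}[\rm(i)]
\item We have $a\ge0$ if $F$ is $\infty$-special and $a\le0$ otherwise. Moreover $\lambda_\infty(F')=\s_i\lambda_\infty(F)-c\alpha_i$, where $c=0$ if $F$ or $F'$ is $\infty$-special and $c=-a\geq0$ otherwise.
\item We have $b\le0$ if $F$ is $0$-special and $b\ge0$ otherwise. Moreover $\lambda_0(F')=\s_i\lambda_0(F)+c'\alpha_i$, where $c'=0$ if $F$ or $F'$ is $0$-special and $c'=b\geq0$ otherwise.
\item If $c=0$, then $\nu(F')=\s_i\nu(F)+d\alpha_i$ with $d\ge0$, and $d=0$ if and only if $a\ne0$.
\end{enumerate}
In particular, the values of $\lambda_0$ on $X$ lie in $W\mu$, and those of $\lambda_\infty$ lie in $W\lambda_\infty(F_1)$.
\end{lem}

\begin{proof}
Let $f^*$ be the $i$th entry at the $\infty$-special point of the line and $f$ the $i$th entry at any other point. By \eqref{wr} and \eqref{lead}, $\langle\lambda_\infty,\alpha_i^\vee\rangle$ equals $\deg f-\deg f^*\ge0$ at the special point. So the value of $\lambda_\infty$ at every other point is the image under $\s_i$ of its value there. This gives (i), and (ii) is proved in the same way.

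By \eqref{wr}, the formula in (iii) holds with $d=m(y_i^F)+m(y_i^{F'})-m(\Wr(f,f^*))$. If $F$ or $F'$ is $\infty$-special, then $d=\epsilon$, and $\epsilon=0$ exactly when $a\ne0$. Otherwise $c=0$ forces $a=0$, and $d=m(f)-m(f^*)+1>0$.
\end{proof}

Call $F$ pure if $\beta(F)$ is. In that case $\eta(F)=\Lambda-\sum l_j\alpha_j$ with $l_j=\deg\bar y_j\in\Z_{\ge0}$.

\begin{lem}\label{purelem}
The special points of a line through a pure point are pure. There is a pure point $F$ such that $\eta(F)$ is dominant.
\end{lem}

\begin{proof}
If $F$ is pure, the shift $s\mapsto s+2\pi\ii$ multiplies $y_i^F$ and the right side of \eqref{wr} by constants. So it preserves the two-dimensional space of $i$th entries along the $i$-line through $F$. It also preserves the leading terms of functions up to scale, so the special members are eigenfunctions.

Choose a pure $F$ with $\sum l_j$ minimal, and suppose that $\langle\eta(F),\alpha_i^\vee\rangle=a-b<0$. Then $a<0$ or $b>0$. If $a<0$, let $F'\neq F$ be the $\infty$-special point of the $i$-line through $F$. Passing to $F'$ changes $l_i$ by $a-b+c'$, which is $a-b$ or $a$. If $b>0$, pass instead to the $0$-special point. This changes $l_i$ by $a-b+c$, which is $a-b$ or $-b$. In every case $l_i$ decreases, a contradiction.
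\end{proof}

Fix a point $F_{\min}$ as in the lemma, and let
\[
\eta:=\eta(F_{\min}),\qquad J:=\{j\in I:\langle\eta,\alpha_j^\vee\rangle=0\},\qquad
\A:=\{F\in X:\eta(F)=\eta,\ \nu(F)=0\}.
\]
The next argument is modelled on the positively folded galleries of \cite{GL}. Neither $\lambda_0$ nor $\lambda_\infty$ need be conjugate to a dominant or antidominant weight, so we use their difference.

\begin{lem}\label{Alem}
Let $F^0,\dots,F^m$ be a reduced gallery of type $(i_1,\dots,i_m)$ with both ends in $\A$. Then for $k=1,\dots,m$,
\[
F^k\in\A,\qquad i_k\in J,\qquad \lambda_0(F^k)=\s_{i_k}\lambda_0(F^{k-1})\neq\lambda_0(F^{k-1}).
\]
Moreover $\delta(F,F'')=\delta(F,F')\,\delta(F',F'')$ for all $F,F',F''\in\A$.
\end{lem}

\begin{proof}
Put $w=\s_{i_m}\cdots\s_{i_1}$. The roots $\alpha^{(k)}=\s_{i_m}\cdots\s_{i_{k+1}}\alpha_{i_k}$ are positive, and Lemma \ref{steplem} gives
\[
(\eta-w\eta)+\sum_k(c_k+c_k')\,\alpha^{(k)}=0,\qquad c_k,c_k'\ge0.
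\]
Since $\eta$ is dominant, $\eta-w\eta$ is a non-negative combination of simple roots. Hence all $c_k$ and $c_k'$ vanish and $w\eta=\eta$. It follows that $w$ lies in the parabolic subgroup $W_J$, that all $i_k\in J$, and that $\eta(F^k)=\eta$.

Now Lemma \ref{steplem}(iii) gives $0=\nu(F^m)=\sum d_k\alpha^{(k)}$ with $d_k\ge0$. So all $d_k$ vanish. Therefore $\nu(F^k)=0$, and
$\langle\lambda_0(F^{k-1}),\alpha_{i_k}^\vee\rangle=\langle\lambda_\infty(F^{k-1}),\alpha_{i_k}^\vee\rangle\ne0$.
This proves the first assertion.

In particular, distinct collinear points of $\A$ have different values of $\lambda_0$. So a line contains at most two points of $\A$. For the second assertion we may assume, by the first, that $F'\neq F''$ lie on an $i$-line. The projection of $F$ to this line lies on a reduced gallery from $F$ to $F'$, hence in $\A$. So it is $F'$ or $F''$, and $\delta(F,F'')=\delta(F,F')\s_i$.
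\end{proof}

\subsection{The fibres of the generating map}
Let $Z$ be the group of transformations $\zeta$ of $X$ which are induced by elements of $\widehat G$ and satisfy $\beta\circ\zeta=\beta$. For $\lambda\in\h^*$, let $W_\lambda\subset W$ be its stabilizer and $W_\lambda^0$ the subgroup generated by the reflections in $W_\lambda$. Put
\[
\Omega:=W_\mu/W_\mu^0 .
\]

\begin{thm}\label{Zthm}\leavevmode
\begin{enumerate}[\rm(i)]
\item The group $Z$ acts freely on $X$, and its orbits are the fibres of $\beta$.
\item The group $Z$ embeds in $\Omega$. If $N=0$ and $\bm y=(1,\dots,1)$, then $Z\cong\Omega$.
\item If the subdiagram $\{i\in I:T_i=1\}$ is empty or of finite type, then $Z=1$.
\end{enumerate}
Thus $\beta$ is injective for all data with a given $\Lambda_0$ if and only if the stabilizer of $\Lambda_0+\rho$ in $W$ is generated by reflections.
\end{thm}

\begin{proof}
(i) If $\zeta\in Z$ fixes $F$, it fixes every line through $F$ pointwise, by Corollary \ref{linecor}. Any two points are joined by a gallery, so $\zeta=1$.

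Suppose that $y_i^{g_2}=c_iy_i^{g_1}$ for all $i$, with constants $c_i$. Apply Lemma \ref{baselem}(ii) to $g_1$ and $g_2$ on a common disc. The two equations \eqref{ode} are conjugate by some $h\in H$, so $\tilde n_2=h\tilde n_1h^{-1}n_0$ with a constant $n_0\in U$. Hence $\psi_i(g_2v)=c_i\psi_i(g_1h^{-1}n_0v)$ for all $v\in V_i$. So $g_1h^{-1}n_0g_2^{-1}$ induces an element of $Z$, and it sends $g_2F_1$ to $g_1F_1$.

(ii) The orbit of $F_{\min}$ lies in $\A$. By Lemma \ref{Alem}, the map $\zeta\mapsto\delta(F_{\min},\zeta F_{\min})$ is a homomorphism $Z\to W_J\cap W_\lambda$, where $\lambda:=\lambda_0(F_{\min})$. It is injective by (i).

Take a reduced gallery from $F_{\min}$ to $\zeta F_{\min}$ and let $w=\s_{i_m}\cdots\s_{i_1}$, the inverse of the image of $\zeta$. The positive coroots made negative by $w$ are $\s_{i_1}\cdots\s_{i_{k-1}}\alpha^\vee_{i_k}$. Their pairings with $\lambda$ are the numbers $\langle\lambda_0(F^{k-1}),\alpha_{i_k}^\vee\rangle\ne0$. So $w$ preserves the set of positive real coroots orthogonal to $\lambda$. By Theorem \ref{dyer}, $w\in W_\lambda^0$ only if $w=1$. Hence $Z$ embeds in $W_\lambda/W_\lambda^0$, which is isomorphic to $\Omega$ because $\lambda\in W\mu$.

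Now let $N=0$ and $\bm y=(1,\dots,1)$. We may take $F_{\min}=F_1$. If $\beta(F)=(x^{k_j})_{j\in I}$ and $b=\langle\lambda_0(F),\alpha_i^\vee\rangle\ne0$, then replacing $x^{k_i}$ by $x^{k_i+b}$ gives a descendant, with $\lambda_0$ reflected by $\s_i$. Let $w\in W_\mu$ have minimal length in $wW_\mu^0$. It makes no positive coroot orthogonal to $\mu$ negative, so we can follow a reduced word of $w$ by such steps. We arrive at a point $F$ with $\delta(F_1,F)=w^{-1}$, whose tuple consists of monomials and has $\lambda_0(F)=w\mu=\mu$. Then $\beta(F)=\bm y$. So the embedding is onto.

(iii) Write $\eta=\Lambda-\sum l_k\alpha_k$, and let $J'$ be a connected component of $J$. For $j\in J'$,
\[
\sum_{k\in J'}a_{j,k}l_k=\deg T_j-\sum_{k\notin J'}a_{j,k}l_k\ \ge\ \deg T_j\ \ge\ 0 .
\]
If $J'$ were not of finite type, the left side would vanish for all $j\in J'$ by \cite[Theorem 4.3]{Kac}. Then $T_j=1$ on $J'$, contrary to the hypothesis. So $W_J$ is finite. In a finite reflection group the stabilizer of a complex vector is generated by reflections. Hence $W_J\cap W_\lambda\subset W_\lambda^0$, and $Z=1$ by the proof of (ii).
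\end{proof}

\begin{rem}\label{omegarem}
Suppose that $\re(c\mu)$ lies in the interior of the Tits cone for some $c\in\C^\times$. Then $W_\mu$ lies in a conjugate of a finite parabolic subgroup \cite[Proposition 3.12]{Kac}, so $\Omega=1$. This covers all weights in finite type, all weights of non-critical level in affine type, and in every type all weights with $\re\mu_i>0$ for each $i$. In affine type, (iii) applies as soon as some $T_i\neq1$.
\end{rem}

\subsection{The main theorem}

\begin{thm}\label{mainthm}
Let $\g$ be a symmetrizable Kac--Moody algebra, $\sigma$ any diagram automorphism and $\Lambda_0$ any $\sigma$-invariant weight. Let $\bm y$ represent a cyclotomic critical point, with twisted monodromy $\gamma$ and full cyclotomic population $\Pop^\sigma$.
\begin{enumerate}[\rm(i)]
\item The map $\beta$ induces a bijection $Z\backslash\bigsqcup_{\zeta\in Z}X^{\zeta\gamma}\to\Pop^\sigma$.
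\item Suppose that the stabilizer of $\Lambda_0+\rho$ in $W$ is generated by reflections, or that the subdiagram $\{i:T_i=1\}$ is empty or of finite type. Then $\beta\colon X^\gamma\to\Pop^\sigma$ is a bijection.
\item If $\g$ is of finite type, then $\beta\colon X^\gamma\to\Pop^\sigma$ is an isomorphism of projective varieties.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{equiv}, $\beta(F)$ is cyclotomic if and only if $\beta(\gamma F)=\beta(F)$. By Theorem \ref{Zthm}(i) this means that $\zeta\gamma F=F$ for some $\zeta\in Z$, which is then unique. So (i) and (ii) follow from Corollary \ref{linecor} and Theorem \ref{Zthm}.

For (iii) it remains to show that the differential of $\beta$ is injective at each point $gF_1$. Let $\xi\in\cg$, and suppose that it kills the tangent vector to the curve $g\exp(t\xi)F_1$. With $\tilde n$ as in Lemma \ref{baselem}(ii), put $\Xi:=\tilde n\xi\tilde n^{-1}$ and let $\Xi_k$ be its component of height $k$. The functions $\psi_i(g\xi v_i)/y_i^g=v_i^*(\Xi v_i)$ are constant, so $\Xi_0$ is constant. We have $\Xi_k'=[\tilde p,\Xi_{k-1}]$, where $\tilde p=\tilde n'\tilde n^{-1}$. For general $s$ the element $\tilde p$ is principal nilpotent, so $\ad\tilde p$ is injective in negative heights. Hence $\Xi_{-1}=0$, then $\Xi_{-2}=0$, and so on. Thus $\xi\in\h^*\oplus\cn$ and the tangent vector is zero.
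\end{proof}

\begin{rem}\label{sharprem}
The hypotheses in (ii) and (iii) cannot be omitted. Take $M=1$, $N=0$ and $\bm y=(1,\dots,1)$.

In type $A_2^{(1)}$ with $(\mu_0,\mu_1,\mu_2)=(-2,1,1)$, the weight $\mu$ is fixed by no reflection, but it is fixed by the translation by $\alpha_1-\alpha_2$. So $\beta^{-1}(\bm y)$ is infinite. Its points are distinguished by $\delta(F_1,\cdot)$, which $\gamma$ preserves, so they all lie in $X^\gamma$.

In type $A_1^{(1)}$ with $\Lambda_0=0$ we have $\gamma=1$, $Z=1$ and $n=\exp(x(e_0+e_1))$. The principal Heisenberg subalgebra contains an element $\xi\neq0$ of height $-3$, which commutes with $n$. It is a sum of two real root vectors, so it defines a non-zero Zariski tangent vector to $X$ at $F_1$. But $\psi_i(\xi v_i)=0$ for both $i$.
\end{rem}

\section{The dominant case: unions of flag varieties}\label{domsec}

We now describe $X^\vt$. In finite type the answer is classical, cf.\ \cite{St}. In general the fixed subalgebra $\cg^\vt$ need not be a Kac--Moody algebra, and we use only the part of it generated by real roots.

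\subsection{The root system of $\vt$}
Grade $\cg=\bigoplus_a\cg_a$ by the averages $a=\frac1M\sum_k\sigma^k\alpha\in\h^\sigma$ of its weights $\alpha$. Each $\cg_a$ is $\vt$-stable. Define
\[
\Delta_\vt:=\{a:\ \cg_a^\vt\ne0,\ (a,a)>0\}.
\]
For the orbit $O$ of a node $i$, let $a_O$ be the average of $\alpha_i^\vee$. Then $(a_O,a_O)=(3-L_i)(\alpha_i^\vee,\alpha_i^\vee)/2M_i$. Call $O$ \emph{real} if $L_i\le2$. This happens exactly when $W_O$ is finite, and $O$ is then a union of diagrams $A_1$ (if $L_i=1$) or $A_2$ (if $L_i=2$). The longest element $w_O\in W_O$ acts on $\h^\sigma$ as the reflection in $a_O$. The centralizer $W^\sigma$ of $\sigma$ in $W$ is a Coxeter group with generators $w_O$, $O$ real, and each of its elements is a product of these generators whose lengths in $W$ add up \cite[Appendix]{Lu}.

\begin{lem}\label{rootlem}\leavevmode
\begin{enumerate}[\rm(i)]
\item Let $O$ be the orbit of $i$, with $L_i\le2$. Then $a_O\in\Delta_\vt$ if and only if $\omega^{M_i\mu_i}=1$, and $2a_O\in\Delta_\vt$ if and only if $L_i=2$ and $\omega^{M_i\mu_i}=-1$.
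\item Every $a\in\Delta_\vt$ has the form $wa_O$ or $2wa_O$, with $w\in W^\sigma$ and $O$ real. Its only multiples in $\Delta_\vt$ are $\pm a$. The spaces $\cg^\vt_{\pm a}=\C E_{\pm a}$ are one-dimensional and generate a copy of $\mathfrak{sl}_2$. The corresponding subgroup $K_a\subset G$ commutes with $\vt$ and contains a lift of $\s_a:=ww_Ow^{-1}$.
\item Let $w\in W^\sigma$ and let $O$ be real. The set of $F\in X^\vt$ with $\delta(F_w,F)\in W_O$ is $K_aF_w\cong\PP^1$ if some $a\in\Delta_\vt$ is a multiple of $wa_O$. Otherwise it is $\{F_w,F_{ww_O}\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The lines $\C e_j$, $j\in O$, are permuted cyclically by $\vt$, and $\vt^{M_i}$ acts on them by $\omega^{M_i\mu_i}$. If $L_i=2$, the neighbour of $j$ in $O$ is $\bar\jmath=\sigma^{M_i/2}j$. The $M_i/2$ lines $\C[e_j,e_{\bar\jmath}]$ are also permuted cyclically, and $\vt^{M_i/2}$ acts on them by $-\omega^{M_i\mu_i}$.

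(ii) Let $a$ be the average of a positive root $\alpha$, with $(a,a)>0$. Then $(a,a_O)>0$ for some orbit $O$. This orbit is real, since $(a_{O'},a_O)\le0$ for $O'\ne O$. Unless $\alpha$ is supported on $O$, $w_O\alpha$ is a positive root of smaller height. By induction $a$ has the stated form.

For $w\in W^\sigma$ the lift $\dot w$ commutes with $\sigma$. So $\dot w^{-1}\vt\dot w$ acts on $\cg$ and on $X$ as the operator \eqref{thetadef} for the weight $w^{-1}\mu$. This reduces the rest of (ii), and also (iii), to the case $w=1$. By the proof of (i), the vectors $E_{\pm a}$ then generate a diagonally embedded $\mathfrak{sl}_2$ in a sum of copies of $\mathfrak{sl}_2$ or $\mathfrak{sl}_3$. Its image in each $\mathfrak{sl}_3$ is principal or belongs to the highest root. In every case its Weyl element lifts $w_O$.

(iii) For such $F\neq F_1$ the element $\delta(F_1,F)$ commutes with $\sigma$, so it is $w_O$. This Schubert cell is $\vt$-equivariantly isomorphic to the subalgebra generated by the $e_j$, $j\in O$. Its $\vt$-fixed part was found in (i).
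\end{proof}

By (ii), $\Delta_\vt$ is stable under the group $W_\vt\subset W^\sigma$ generated by the $\s_a$. Let $\Pi\subset\Delta_\vt^+$ be as in Theorem \ref{dyer}, and put
\[
A_\vt:=\big(2(a,b)/(a,a)\big)_{a,b\in\Pi}.
\]
Let $K\subset G$ be generated by the $K_a$, $a\in\Pi$. By Theorem \ref{dyer} it contains $K_a$ for every $a\in\Delta_\vt$.

\subsection{The fixed points of $\vt$}
We write $X(A_\vt)$ for the flag variety of the Kac--Moody algebra $\g(A_\vt)$. If $\Pi$ is infinite, this means the union of the flag varieties of the finite principal submatrices. If $\Pi$ is empty, it is a point.

\begin{thm}\label{fixthm}
The matrix $A_\vt$ is a symmetrizable generalized Cartan matrix. The connected components of $X^\vt$ are the orbits $KF_w$, one for each coset in $W_\vt\backslash W^\sigma$. Each of them is isomorphic to $X(A_\vt)$.
\end{thm}

\begin{proof}
No $b\in\Pi$ is a positive combination of other elements of $\Delta_\vt^+$, as one sees by applying $\s_b$. Let $a\ne b$ be in $\Pi$. Since $\s_ab$ is positive, it follows that $(a,b)\le0$. It also follows that $a-b\notin\Delta_\vt$. But $(a-b,a-b)>0$, so $\cg_{a-b}^\vt=0$ and $[E_a,E_{-b}]=0$. Thus the suitably normalized $E_{\pm a}$, $a\in\Pi$, obey the Chevalley relations for $A_\vt$. They are locally nilpotent, so $A_\vt$ is integral and the Serre relations hold. By the Gabber--Kac theorem \cite[Theorem 9.11]{Kac}, they make $\bigotimes V_i$ an integrable module over the derived algebra of $\g(A_\vt)$.

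We claim that each $F\in X^\vt$ lies in $KF_w$ for some $w\in W^\sigma$. We use induction on the length of $\delta(F_1,F)\in W^\sigma$. If $F\neq F_1$, write $\delta(F_1,F)=w'w_O$ with lengths adding. The unique point $F'$ with $\delta(F_1,F')=w'$ and $\delta(F',F)=w_O$ is fixed by $\vt$. By induction $F'=kF_{w''}$ with $k\in K$ and $w''\in W^\sigma$. Lemma \ref{rootlem}(iii), applied to $k^{-1}F$, proves the claim.

The orbit $KF_w$ depends only on the coset $W_\vt w$. Choose $w$ of minimal length in its coset, so that $w^{-1}a$ is positive for all $a\in\Delta_\vt^+$. Let $v=\bigotimes v_i$. Then $\dot wv$ is killed by the $E_a$, $a\in\Pi$, and has regular dominant weight for $A_\vt$. It generates an integrable highest weight module $V^w$, which is irreducible. So $KF_w\subset\PP(V^w)$ is $X(A_\vt)$ in a standard projective embedding. In particular it is closed and connected. (For infinite $\Pi$, apply this to finite subsets of $\Pi$ and take the union.)

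If $w_1$ is another minimal representative and $F_{w_1}\in KF_w$, then $\dot w_1v$ is a highest weight vector of $V^w$, so $w_1=w$. Hence the orbits are disjoint. Finally, all weights of $V^w$ have at least the depth of $\dot wv$. So only finitely many of the orbits meet a given finite-dimensional subspace, and they are the connected components.
\end{proof}

\begin{cor}\label{domcor}
Suppose that $\Lambda_0$ is $\vt$-dominant and $Z=1$; both hold if $\re\mu_i>0$ for all $i$. Then $\beta$ is a bijective morphism
\[
\bigsqcup_{W_\vt\backslash W^\sigma}X(A_\vt)\ \longrightarrow\ \Pop^\sigma ,
\]
and an isomorphism in finite type. The copy through $\bm y$ consists of tuples of polynomials.
\end{cor}

\begin{proof}
Combine Proposition \ref{monprop} with Theorems \ref{mainthm} and \ref{fixthm}. For the last statement, $Kv_i$ lies in the span of the vectors $v=E_{-a_1}\cdots E_{-a_k}v_i$ with $a_j\in\Pi$. By our choice of $n$, $\psi_i(v)$ is $x^c$ times a function holomorphic at $x=0$, where $c=\langle\mu,a_1+\dots+a_k\rangle\in\Z_{\ge0}$. An element of $\R$ of this form is a polynomial.
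\end{proof}

The weights of \cite[Section 5]{VY} and the rational dominant weights of \cite{LV} all have $\mu_i>0$, so they are covered by this corollary. In the setting of \cite[Section 5]{VY}, the group $K$ plays the role of the product of the symplectic and orthogonal groups.

The next lemma follows the argument of \cite{MV1} for integral weights.

\begin{lem}\label{celllem}
Suppose that $\re\mu_i>0$ for all $i$. There is a point $F_*\in X$ such that the tuples $\beta(F)$ and $\beta(F')$ have the same degrees if and only if $\delta(F,F_*)=\delta(F',F_*)$.
\end{lem}

\begin{proof}
By our choice of $n$, no logarithms occur, and all exponents lie in the well-ordered monoid generated by $1$ and the $\mu_i$. Choose $F_*$ with $\sum\deg y_i^{F_*}$ minimal. It is $\infty$-special on every line through it, and $\lambda:=\lambda_\infty(F_*)$ has $\langle\lambda,\alpha_i^\vee\rangle>0$ for all $i$. Along a reduced gallery starting at $F_*$, induction and Lemma \ref{steplem}(i) give $\langle\lambda_\infty(F^{k-1}),\alpha^\vee_{i_k}\rangle>0$ and $\lambda_\infty(F^k)=\s_{i_k}\lambda_\infty(F^{k-1})$. So $\lambda_\infty(F)=\delta(F,F_*)\lambda$. Since $\lambda$ has trivial stabilizer, the lemma follows.
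\end{proof}

\subsection{Cyclotomic generation}
By \emph{cyclotomic generation} along a real orbit $O$ we mean passing from a cyclotomic tuple to another one by steps in directions belonging to $O$. The one-parameter families of \cite[Section 4]{VY} are of this kind. The hypotheses below hold for the weights used there, at least when $M_i=M$ for the nodes with $L_i=2$.

\begin{thm}\label{foldthm}
Suppose that $\re\mu_i>0$ for all $i$, and that $\omega^{M_i\mu_i}=(-1)^{L_i-1}$ whenever $L_i\le2$. Then $\beta$ maps $X(A_\vt)$ bijectively onto $\Pop^\sigma$, where
\[
(A_\vt)_{i,j}=L_j\sum_{k=0}^{M_i-1}a_{j,\sigma^ki}
\]
and $i,j$ run over representatives of the real orbits. Moreover, $\Pop^\sigma$ is the Zariski closure in $\PP(\C[x])^I$ of the set of tuples obtained from $\bm y$ by repeated cyclotomic generation through tuples representing critical points.
\end{thm}

\begin{proof}
By Lemma \ref{rootlem}(i), $L_ia_O\in\Delta_\vt$ for every real orbit $O\ni i$. So $W_\vt=W^\sigma$ and these roots form $\Pi$. The coroot of $L_ia_O$ is $\sum_{j\in O}\alpha_j$, which gives the formula for $A_\vt$. Corollary \ref{domcor} gives the bijection and shows that $\Pop^\sigma\subset\PP(\C[x])^I$. By Lemma \ref{celllem}, the tuples in $\Pop^\sigma$ of bounded degree form the image of a projective variety. So $\Pop^\sigma$ is closed.

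Let $k\in K$ and $a=L_ia_O$. By Lemma \ref{rootlem}(iii), cyclotomic generation from $\beta(kF_1)$ along $O$ sweeps out the curve $\beta(kK_aF_1)$. We claim that if $\beta(kF_1)$ is generic, then so are almost all tuples on this curve.

Only the entries $y_j$ with $j\in O$ vary. Each of them moves in a linear pencil, because $K_av_j$ spans a two-dimensional space. The base points of this pencil are roots of the generic tuple $\beta(kF_1)$. So for almost all points of the curve the roots of $y_j$ are simple, and those which are not base points avoid any prescribed finite set. Genericity can then fail only through a common root $t$ of $y_j$ and $y_{\bar\jmath}$, where $j,\bar\jmath\in O$ are adjacent. In that case $y_j$ and $\Wr(y_j,\tilde y_j)$ both have a simple zero at $t$, by \eqref{wr}. This forces $\tilde y_j(t)=0$, and then the Wronskian has a multiple zero. The contradiction proves the claim.

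Let $Y\subset X^\vt$ be the set of points reached from $F_1$ through generic tuples. We show by induction on $m$ that $kK_{a_1}\cdots K_{a_m}F_1\subset\overline Y$ whenever $k\in K$, $kF_1\in Y$ and $a_j\in\Pi$. By the claim and the induction hypothesis, $kk_1K_{a_2}\cdots K_{a_m}F_1\subset\overline Y$ for $k_1$ in a dense subset of $K_{a_1}$, and hence for all $k_1$. So $\overline Y=KF_1=X^\vt$.
\end{proof}

\begin{rem}\label{denserem}
The sign condition matters for density. In type $A_2$ take $\sigma\ne1$, $M=2$, $N=0$, $\Lambda_0=\rho$ and $\bm y=(1,1)$. Then $\vt=\sigma$, $n=\exp\big(x^2(e_1+e_2)/2\big)$ and $K=\mathrm{SO}_3$. So $\Pop^\sigma$ consists of the tuples $y_1=y_2=(a+bx^2)^2$, and only $\bm y$ itself is generic. Thus the statement in \cite[Section 5.10]{VY} that almost all tuples of a population are generic has exceptions. The isomorphism with isotropic flags is not affected.
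\end{rem}

\section{The case of finite type}\label{finsec}

In this section $\g$ is semisimple. Then $\cn^\vt$ is spanned by the $E_a$, $a\in\Delta_\vt^+$, so $u\in K$. By \eqref{jordan} and Theorems \ref{mainthm} and \ref{fixthm}, $\Pop^\sigma$ is isomorphic to a disjoint union of $|W^\sigma|/|W_\vt|$ copies of the Springer fibre of the unipotent element $u\in K$.

\subsection{Every twisted Springer fibre occurs}

\begin{thm}\label{univthm}
Fix $\g$, $\sigma$ and $M$. Up to isomorphism, the full cyclotomic populations are exactly the varieties $X^{g\sigma}$, $g\in G$. All of them occur for $\bm y=(1,\dots,1)$.
\end{thm}

\begin{proof}
The group $UH$ acts on $X$ as $B$ does, so every $X^\gamma$ has the stated form. Conversely, $g\sigma$ has a fixed point on $X$ by \cite[Theorem 7.2]{St}. So as a transformation of $X$ it is conjugate to an element of $UH\sigma$. Conjugating by $H$, we can make the component in $H$ invariant under $\sigma$. It is therefore enough to realize $u\vt$, where $u\in U$ is arbitrary and $\vt$ is given by \eqref{thetadef} for an arbitrary invariant $\mu$.

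Let $\mathcal C$ be the Banach space of continuous functions $p=\sum q_ie_i$ on the line $\mathbb R\tau$ with $p(s+\tau)=\vt p(s)\vt^{-1}$. Let $\mathcal C_0$ be the subspace on which $q_i\in x^{\mu_i}\C[x^{\pm1}]$ for all $i$. It is dense, by Fej\'er's theorem applied to the functions $x^{-\mu_i}q_i$ on the unit circle. Define a holomorphic map $\operatorname{Hol}\colon\mathcal C\to U$ by $\operatorname{Hol}(p)=n(\tau)$, where $n'=pn$ and $n(0)=1$.

For a suitable word the map $(c_k)\mapsto\prod_k\exp(c_ke_{i_k})\in U$ is dominant, hence submersive at some point with non-zero coordinates. By appending further factors we can make its value at such a point equal to $u^{-1}$. Bump functions with disjoint supports in the interval $(0,\tau)$ realize this map as the restriction of $\operatorname{Hol}$ to a subspace of $\mathcal C$. So there is a point of $\mathcal C$, with all $q_i\ne0$, at which $\operatorname{Hol}$ is submersive and equals $u^{-1}$. Choose an affine subspace through this point on which $\operatorname{Hol}$ is locally biholomorphic, and perturb the subspace so that it lies in $\mathcal C_0$. By the implicit function theorem we find $p\in\mathcal C_0$, with all $q_i\ne0$, such that $\operatorname{Hol}(p)=u^{-1}$. For this $p$, \eqref{mon} holds with $\gamma=u\vt$.

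Write $q_i=h_ix^{\tilde\mu_i}T_i$, with $h_i\in\C^\times$, $T_i\in\C[x]$ and $T_i(0)=1$. The symmetry of $p$ gives $\tilde\mu_{\sigma i}=\tilde\mu_i$ and $T_{\sigma i}(\omega x)=T_i(x)$, so the $T_i$ have the form \eqref{Tdef}. It also shows that $h^{-1}\vt h$ is the operator \eqref{thetadef} for $\tilde\mu$. Thus $h^{-1}ph$ is the coefficient of \eqref{ode} for $\bm y=(1,\dots,1)$ and $\Lambda_0=\tilde\mu-\rho$. The twisted monodromy of this critical point is conjugate to $u\vt$, and Theorem \ref{mainthm}(iii) applies.
\end{proof}

In particular, the connected components of a full cyclotomic population can be reducible and singular.

\subsection{The dominance condition is sharp}

\begin{prop}
For a given $\Lambda_0$, the full cyclotomic population is isomorphic to $X^\vt$ for all choices of the remaining data if and only if $\Lambda_0$ is $\vt$-dominant.
\end{prop}

\begin{proof}
One direction is Corollary \ref{domcor}. Suppose that $\ad\mu$ has an eigenvalue $-k\le0$ on $\cn^\vt$. It suffices to find data with $u\ne1$, since then $\dim X^\gamma<\dim X^\vt$. Take $\bm y=(1,\dots,1)$ and work in the adjoint group. The function $\Psi=x^{-\mu}n$ solves $\Psi'=(\sum T_ie_i-\mu)\Psi$, and by \eqref{mon} its monodromy around $x=0$ is $\gamma^{-M}$. We must make this monodromy non-semisimple.

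The element $R=\sum e_i-\mu$ is regular, and its semisimple part is conjugate to $-\mu$. If $\mu$ is singular then $R$ is not semisimple, and we can take $N=0$.

Let $\mu$ be regular. Then $k>0$, and $R=-\Ad(g)\mu$ for a unique $g\in U$, which commutes with $\sigma$. Let $\cn_1$ be the span of the $e_i$. Since $\ad\sum e_i$ maps each positive height onto the next, $\cn_1$ generates $\cn$ under $\ad R$. Hence $\Ad(g^{-1})\cn_1$ projects $\sigma$-equivariantly onto the $(-k)$-eigenspace of $\ad\mu$ in $\cn$. On this eigenspace $\vt=\omega^{-k}\sigma$. So there is a $C=\sum c_ie_i$, with $\sigma C=\omega^kC$, such that $\Ad(g^{-1})C$ has a non-zero component in it.

The polynomials $T_i=1+\varepsilon c_ix^k$ have the form \eqref{Tdef}. For them the monodromy is conjugate to
\[
t\exp\big(\varepsilon Y+O(\varepsilon^2)\big)\in tU,\qquad t:=e^{-2\pi\ii\mu},\qquad Y:=\int_0^{2\pi\ii}x^k\Ad(x^\mu g^{-1})C\,ds .
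\]
The semisimple elements of $tU$ form a single $U$-conjugacy class, whose tangent space at $t$ is $(1-\Ad t)\cn$. The element $Y$ has a non-zero component in the $(-k)$-eigenspace of $\ad\mu$, on which $\Ad t=1$. So the monodromy is not semisimple for small $\varepsilon\neq0$.
\end{proof}

\subsection{The whole solution set}
The last proof adapts the argument of \cite[Lemma 2.1]{MV1}, using the invariant of populations from \cite{MV3}.

\begin{thm}\label{finthm}
For any $\Lambda_0$, the solutions of \eqref{cbe} with given colours lie in finitely many full cyclotomic populations. Hence the set of tuples representing them is a finite disjoint union of locally closed subvarieties of twisted Springer fibres.
\end{thm}

\begin{proof}
To a tuple $(y_i)$ attach
\[
\chi:=\mu+\sum_{r,k}\frac{x}{x-\omega^kz_r}\,\sigma^k\Lambda_r-\sum_i\frac{y_i'}{y_i}\,\alpha_i,\qquad Q:=\tfrac12(\chi,\chi)-(\rho,\chi').
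\]
We have $\langle\chi,\alpha_i^\vee\rangle=q_i'/q_i$. Passing to a descendant replaces $\chi$ by $\chi-f\alpha_i$, where $f$ is the logarithmic derivative of $\tilde y_i/y_i$. By \eqref{wr}, $f'+f^2=f\langle\chi,\alpha_i^\vee\rangle$, so $Q$ does not change. Thus $Q$ is the same rational function of $x$ for all tuples in $\Pop$. By the second part of Proposition \ref{Rprop}, $Q\prod_{r,k}(x-\omega^kz_r)^2$ is a polynomial.

Start from $F_1$. As long as $\langle\lambda_\infty,\alpha_i^\vee\rangle<0$ for some $i$, move to the $\infty$-special point of the $i$-line. By Lemmas \ref{steplem} and \ref{purelem} and the finiteness of $W$, we reach a pure tuple $(x^{k_i}\bar y_i)$ with $\re\langle\lambda_\infty,\alpha_i^\vee\rangle\ge0$ for all $i$. There are finitely many possibilities for its weights $\lambda_0$ and $\lambda_\infty$, hence for the numbers $k_i$ and $l_i=\deg\bar y_i$.

Fix these numbers. The tuples of monic polynomials $\bar y_i$ of degrees $l_i$ for which $Q\prod(x-\omega^kz_r)^2$ is a polynomial form an affine variety. If it is infinite, it contains a sequence along which some roots tend to infinity and the others converge. Let $\xi\neq0$ be the sum of the simple roots corresponding to the colours of the escaping ones. Fix a large circle $|x|=\text{const}$. For each member of the sequence $Q$ has no poles outside this circle, so its mean over the circle is $Q(\infty)=\frac12(\lambda_\infty,\lambda_\infty)$. For the limiting tuple the mean is $\frac12(\lambda_\infty+\xi,\lambda_\infty+\xi)$. Hence $2(\lambda_\infty,\xi)+(\xi,\xi)=0$. This is impossible, because the left side has positive real part.

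So the variety is finite. A set $\Pop$ is determined by any one of its members, which proves the first assertion. The second follows from Theorem \ref{mainthm}(iii), since being a generic tuple of polynomials of given degrees is a locally closed condition.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} Abramenko P., Brown K.S., Buildings: theory and applications, \textit{Graduate Texts in Mathematics}, Vol.~248, Springer, New York, 2008.

\bibitem{BSZ} Brinson T.J., Sage D.S., Zeitlin A.M., Opers on the projective line, Wronskian relations, and the Bethe Ansatz, arXiv:2112.02711.

\bibitem{Deo} Deodhar V.V., A note on subgroups generated by reflections in Coxeter groups, \textit{Arch. Math.} \textbf{53} (1989), 543--546.

\bibitem{Dy} Dyer M., Reflection subgroups of Coxeter systems, \textit{J.~Algebra} \textbf{135} (1990), 57--73.

\bibitem{FZ} Fomin S., Zelevinsky A., Double Bruhat cells and total positivity, \textit{J.~Amer. Math. Soc.} \textbf{12} (1999), 335--380.

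\bibitem{F} Frenkel E., Opers on the projective line, flag manifolds and Bethe Ansatz, \textit{Mosc. Math.~J.} \textbf{4} (2004), 655--705, math.QA/0308269.

\bibitem{FG} Frenkel E., Gaitsgory D., Local geometric Langlands correspondence and affine Kac--Moody algebras, in Algebraic Geometry and Number Theory, \textit{Progr. Math.}, Vol.~253, Birkh\"auser, Boston, 2006, 69--260.

\bibitem{FSS} Fuchs J., Schellekens B., Schweigert C., From Dynkin diagram symmetries to fixed point structures, \textit{Comm. Math. Phys.} \textbf{180} (1996), 39--97.

\bibitem{GL} Gaussent S., Littelmann P., LS galleries, the path model, and MV cycles, \textit{Duke Math.~J.} \textbf{127} (2005), 35--88.

\bibitem{Kac} Kac V.G., Infinite-dimensional Lie algebras, 3rd ed., Cambridge University Press, Cambridge, 1990.

\bibitem{Ku} Kumar S., Kac--Moody groups, their flag varieties and representation theory, \textit{Progr. Math.}, Vol.~204, Birkh\"auser, Boston, 2002.

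\bibitem{LV} Lacroix S., Vicedo B., Cyclotomic Gaudin models, Miura opers and flag varieties, \textit{Ann. Henri Poincar\'e} \textbf{19} (2018), 71--139, arXiv:1607.07397.

\bibitem{Lu} Lusztig G., Hecke algebras with unequal parameters, \textit{CRM Monograph Series}, Vol.~18, Amer. Math. Soc., Providence, RI, 2003.

\bibitem{MV1} Mukhin E., Varchenko A., Critical points of master functions and flag varieties, \textit{Commun. Contemp. Math.} \textbf{6} (2004), 111--163, math.QA/0209017.

\bibitem{MVop} Mukhin E., Varchenko A., Miura opers and critical points of master functions, \textit{Cent. Eur.~J. Math.} \textbf{3} (2005), 155--182, math.QA/0312406.

\bibitem{MV2} Mukhin E., Varchenko A., Quasi-polynomials and the Bethe Ansatz, \textit{Geom. Topol. Monogr.} \textbf{13} (2008), 385--420, math.QA/0604048.

\bibitem{MV3} Mukhin E., Varchenko A., On the number of populations of critical points of master functions, arXiv:1306.4429.

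\bibitem{ScV} Scherbak I., Varchenko A., Critical points of functions, $\mathfrak{sl}_2$ representations, and Fuchsian differential equations with only univalued solutions, \textit{Mosc. Math.~J.} \textbf{3} (2003), 621--645, math.QA/0112269.

\bibitem{St} Steinberg R., Endomorphisms of linear algebraic groups, \textit{Mem. Amer. Math. Soc.} \textbf{80} (1968).

\bibitem{VY} Varchenko A., Young C.A.S., Populations of solutions to cyclotomic Bethe equations, \textit{SIGMA} \textbf{11} (2015), 091, arXiv:1505.07582.

\bibitem{ViY} Vicedo B., Young C.A.S., Cyclotomic Gaudin models: construction and Bethe ansatz, \textit{Comm. Math. Phys.} \textbf{343} (2016), 971--1024, arXiv:1409.6937.

\end{thebibliography}

\end{document}
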